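\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,bm}

\newcommand{\hh}{\mathrm{H}}
\newcommand{\bx}{\bm x}
\newcommand{\by}{\bm y}
\newcommand{\bA}{\bm A}
\newcommand{\bB}{\bm B}
\newcommand{\bC}{\bm C}
\newcommand{\bI}{\bm I}
\newcommand{\bK}{\bm K}
\newcommand{\bM}{\bm M}
\newcommand{\bQ}{\bm Q}
\newcommand{\bS}{\bm S}
\newcommand{\bT}{\bm T}
\newcommand{\bU}{\bm U}
\newcommand{\bV}{\bm V}
\newcommand{\bW}{\bm W}
\newcommand{\bY}{\bm Y}
\newcommand{\bZ}{\bm Z}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Discriminant Proof of the Unified Quadratic Transform for Mixed Max-and-Min Fractional Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The unified quadratic transform of Chen, Zhao, and Shen decouples the ratios of a fractional program in which some ratios are maximized and others are minimized. Its existing proof solves one auxiliary optimization problem for each kind of ratio and substitutes the optimizers back. We give a proof that needs neither optimizer. The discriminant of a single quadratic equation shows that each transformed ratio sweeps out a half-line ending at the original ratio. The auxiliary variables are therefore slack variables in other coordinates, and both the equivalence theorem and the minorization-maximization (MM) property follow from monotonicity. For matrix ratios, one cross-multiplied inequality likewise serves both kinds of terms. The argument also covers zero or singular numerators, where the existing proof does not apply.
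\end{abstract}

\begin{IEEEkeywords}
Fractional programming (FP); unified quadratic transform; discriminant; slack variable; matrix FP.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{F}{ractional} programming (FP) deals with objectives built from ratios. When some of $N$ ratios should be large and the others small, one arrives at the \emph{mixed max-and-min FP} problem of Chen, Zhao, and Shen \cite{CZS}:
\begin{equation}
\label{prob:mixed}
\underset{\bx\in\mathcal X}{\text{maximize}}\quad f_o(\bx)=\sum_{n\le N_0}f_n^+(r_n)+\sum_{n>N_0}f_n^-(r_n),
\end{equation}
where $\mathcal X$ is nonempty and $r_n=A_n(\bx)/B_n(\bx)$ with $A_n(\bx)\ge0$ and $B_n(\bx)>0$. The functions $f_n^\pm:\mathbb R_+\to\mathbb R$ are concave, with $f_n^+$ nondecreasing and $f_n^-$ nonincreasing. The curvature assumptions that \cite{CZS} places on $A_n$, $B_n$, and $\mathcal X$ matter only for computation, and we do not use them.

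A single ratio can be decoupled by the methods of Charnes and Cooper \cite{CC} or Dinkelbach \cite{Dinkelbach}. For a sum of ratios to be maximized, Shen and Yu \cite{SY} introduced the quadratic transform, whose matrix version appears in \cite{SYZP}. The main theorem of \cite{CZS}, the \emph{unified quadratic transform}, extends this technique to \eqref{prob:mixed}. A second theorem there treats matrix ratios.

The standard proof of these transforms finds the optimal auxiliary variable and substitutes it into the objective \cite{SY,CZS,survey}. In the mixed case this is done once for the max-FP terms and once for the min-FP terms, and the second computation divides by the numerator $A_n$. Recently, Shen, Attiah, Chen, and Yu \cite{Schur} gave another derivation of the max-FP transform, using slack matrices, the Schur complement, and Lagrangian duality. They note that this connection need not extend to the mixed case. Other decouplings of min-FP, such as that in \cite{WLZ}, use a different auxiliary function and so concern a different statement.

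We ask a different question: \emph{which values can a transformed ratio take?} This is a question about the solvability of a quadratic equation, and its answer requires no division by $A_n$ or $B_n$. The ingredients are classical. Finding the range of a function from a discriminant is a schoolbook device, and slack variables for sums of ratios are standard (see, e.g., \cite{Jong}). The transforms themselves are due to \cite{SY,SYZP,CZS}. What this paper contributes is the following:
\begin{itemize}
\item \emph{Simpler Proof:} One discriminant gives the max-FP case, the min-FP case, and the surrogate bound together.
\item \emph{Matrix Extension:} One inequality, applied to the equation $\sqrt{\bA}=\sqrt{\bB}\bZ$ in its two directions, bounds both kinds of matrix ratio.
\item \emph{Vanishing Numerators:} We show that the optimal values always agree, and we determine when the scalar transform fails to attain its optimum.
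\end{itemize}

Section \ref{sec:FP} proves the unified quadratic transform. Section \ref{sec:MM} deduces the minorization-maximization (MM) property and treats matrix ratios. Section \ref{sec:conclusion} concludes.

Vectors and matrices are set in bold, $(\cdot)^\hh$ is the conjugate transpose, $\mathbb H_+$ is the cone of positive semidefinite matrices, and $\preceq$ is the order it induces. We write $[c]_+=\max\{c,0\}$ and $1/0=\infty$. The argument $\bx$ is dropped when it is fixed.

\section{Fractional Programming}
\label{sec:FP}

\subsection{Mixed Max-and-Min FP Case}

The unified quadratic transform replaces each ratio $r_n$ by
\begin{equation}
\label{eq:u}
u_n=
\begin{cases}
2y_n\sqrt{A_n}-y_n^2B_n, & n\le N_0,\\[2pt]
1/\big[2y_n\sqrt{B_n}-y_n^2A_n\big]_+, & n>N_0,
\end{cases}
\end{equation}
where $y_n$ is a real auxiliary variable (written $\tilde y_n$ in \cite{CZS} for $n>N_0$). The new problem is
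\begin{equation}
\label{prob:UQT}
\underset{\bx\in\mathcal X,\,\by\in\mathbb R^N}{\text{maximize}}\;\; F(\bx,\by)=\sum_{n\le N_0}f_n^+(u_n)+\sum_{n>N_0}f_n^-(u_n).
\end{equation}
Here $f_n^-(\infty)$ is the limit of $f_n^-$ at infinity, and $f_n^+$ is extended to negative arguments in any nondecreasing way, with the value $-\infty$ allowed.

Call $\bx$ \emph{regular} if $A_n(\bx)>0$ for all $n>N_0$. The proof in \cite{CZS} tacitly assumes regularity, and Section \ref{subsec:zero} shows that it cannot be dropped from the last sentence of Theorem \ref{thm:UQT}.

\begin{lemma}
\label{lem:range}
Let $a,b\ge0$, not both zero. A real number $c$ equals $2y\sqrt a-y^2b$ for some $y\in\mathbb R$ if and only if $bc\le a$.
\end{lemma}
\begin{IEEEproof}
If $b>0$, the discriminant of $by^2-2\sqrt a\,y+c$ is $4(a-bc)$. If $b=0$, both statements hold for every $c$.
\end{IEEEproof}

\begin{theorem}[Unified Quadratic Transform]
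\label{thm:UQT}
\mbox{}
\begin{enumerate}
\item[(a)] For every $\bx\in\mathcal X$ we have $\sup_{\by}F(\bx,\by)=f_o(\bx)$, and the supremum is attained if $\bx$ is regular.
\item[(b)] If $(\bx^\star,\by^\star)$ solves \eqref{prob:UQT}, then $\bx^\star$ solves \eqref{prob:mixed}. If a regular $\bx^\star$ solves \eqref{prob:mixed}, then $(\bx^\star,\by^\star)$ solves \eqref{prob:UQT} for some $\by^\star$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Fix $\bx$. By Lemma \ref{lem:range}, the two quadratics in \eqref{eq:u} take exactly the values $c\le r_n$ and the values with $r_nc\le1$, respectively. Hence $u_n$ ranges over
\begin{equation}
\label{eq:range}
(-\infty,r_n]\;\text{ if }n\le N_0,\qquad [r_n,\infty]\setminus\{0\}\;\text{ if }n>N_0.
\end{equation}
On its half-line, each $f_n^\pm$ is largest at the endpoint $r_n$. This proves (a) for regular $\bx$. If the endpoint is the deleted point $0$, the supremum is still $f_n^-(0)$, since concavity gives $f_n^-(u)\ge(1-u)f_n^-(0)+uf_n^-(1)$ for $0<u<1$.

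By (a), $F\le f_o$ and $\sup F=\sup f_o$. So the $\bx$-part of a maximizer of $F$ maximizes $f_o$. Conversely, a maximizer of $f_o$ at which the supremum in (a) is attained gives a maximizer of $F$. This is (b).
\end{IEEEproof}

\subsection{Vanishing Numerators}
\label{subsec:zero}

By \eqref{eq:range}, the supremum in (a) fails to be attained exactly when, for some $n>N_0$, we have $A_n(\bx)=0$ and $f_n^-(u)<f_n^-(0)$ for all $u>0$. Thus, for strictly decreasing $f_n^-$, a solution of \eqref{prob:mixed} extends to a solution of \eqref{prob:UQT} \emph{if and only if} it is regular.

For example, take $N_0=0$, $N=1$, $\mathcal X=[0,1]$, $A_1=x$, $B_1=1$, and $f_1^-(r)=-r$. Then $x=0$ solves \eqref{prob:mixed}. But $F$ is negative everywhere and has supremum $0$, so \eqref{prob:UQT} has no solution. The underlying blow-up of the auxiliary variable is noted in \cite{CZS}, where the update rule is perturbed to avoid it.

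\begin{remark}
Suppose that we admit $y_n=+\infty$ for $n>N_0$ and define $u_n$ there by its limit. This limit is $0$ if $A_n=0$ and $\infty$ otherwise, so it restores precisely the deleted endpoint in \eqref{eq:range}. Theorem \ref{thm:UQT} then holds with every $\bx$ counted as regular.
\end{remark}

\subsection{A Slack-Variable Perspective}

For regular $\bx$, \eqref{eq:range} says that \eqref{prob:UQT} is a parametrization of the slack form of \eqref{prob:mixed}:
\begin{align*}
\underset{\bx\in\mathcal X,\,\bm u}{\text{maximize}}&\quad\sum_{n\le N_0}f_n^+(u_n)+\sum_{n>N_0}f_n^-(u_n)\\
\text{subject to}&\quad u_n\le r_n\;\;(n\le N_0),\quad u_n\ge r_n\;\;(n>N_0).
\end{align*}
The parametrization removes the constraints that couple $\bm u$ to $\bx$, which is what permits alternating optimization.

The route in \cite{CZS} combines two propositions, each with its own optimizer and substitution. It then verifies the bound $F\le f_o$ separately, by two completed squares and a case distinction on the sign inside $[\cdot]_+$. That route is already elementary, and the discriminant criterion is itself a completed square, so we claim no new algebraic fact. The saving is that the computation is made once, before any division, and \eqref{eq:range} then replaces all of those steps.

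\section{Connection to Minorization-Maximization}
\label{sec:MM}

\subsection{MM Interpretation}

The update rule of the algorithm can now be read off. The endpoint $u_n=r_n$ corresponds to a zero discriminant in Lemma \ref{lem:range}, and hence to the double root $y=\sqrt a/b$. For regular $\bx$, let $\by(\bx)$ collect these double roots:
\begin{equation*}
y_n(\bx)=\frac{\sqrt{A_n}}{B_n}\;\;(n\le N_0),\qquad y_n(\bx)=\frac{\sqrt{B_n}}{A_n}\;\;(n>N_0).
\end{equation*}

\begin{corollary}
\label{cor:MM}
For regular $\hat\bx$, the function $g(\bx|\hat\bx)=F(\bx,\by(\hat\bx))$ is a surrogate function of $f_o$. That is, $g(\bx|\hat\bx)\le f_o(\bx)$ for all $\bx\in\mathcal X$, with equality at $\bx=\hat\bx$.
\end{corollary}
\begin{IEEEproof}
The inequality is part of Theorem \ref{thm:UQT}(a). At $\bx=\hat\bx$, every $u_n$ equals $r_n$.
\end{IEEEproof}

In particular, a maximizer $\bx'$ of $g(\cdot|\hat\bx)$ satisfies $f_o(\bx')\ge g(\bx'|\hat\bx)\ge f_o(\hat\bx)$. The further passage from the surrogate property to stationarity is made in \cite{CZS} through the general theory of \cite{RHL}, and we do not revisit it.

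\subsection{Matrix Extension}

Now let $\bA_n(\bx)\succeq\bm0$ and $\bB_n(\bx)\succ\bm0$ be $d\times d$ matrices. They come with factors $\sqrt{\bA_n}\in\mathbb C^{d\times\ell}$ and $\sqrt{\bB_n}\in\mathbb C^{d\times d}$, in the sense that $\sqrt{\bM}\sqrt{\bM}^{\hh}=\bM$. For $n>N_0$ the formulation in \cite{CZS} gives both factors $\ell$ columns, which forces $\ell=d$ for these terms. Put
\begin{equation*}
\bZ_n=\sqrt{\bB_n}^{\,-1}\sqrt{\bA_n}.
\end{equation*}
The matrix problem is \eqref{prob:mixed} with $r_n$ replaced by the matrix ratio $\sqrt{\bA_n}^{\hh}\bB_n^{-1}\sqrt{\bA_n}=\bZ_n^\hh\bZ_n$.

The functions $f_n^\pm:\mathbb H_+\to\mathbb R$ are concave. With respect to $\preceq$, each $f_n^+$ is nondecreasing and each $f_n^-$ is nonincreasing (see Remark \ref{rem:monotone}). As before, $f_n^+$ is extended monotonically outside $\mathbb H_+$, for instance by $-\infty$. The min-FP terms have the \emph{cyclic property}
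\begin{equation}
\label{eq:cyclic}
f_n^-(\bZ\bZ^\hh)=f_n^-(\bZ^\hh\bZ)\quad\text{for invertible }\bZ.
\end{equation}
This is the assumption $f_n^-((\sqrt{\bA}^{\hh}\bB^{-1}\sqrt{\bA})^{-1})=f_n^-(\sqrt{\bB}^{\hh}\bA^{-1}\sqrt{\bB})$ of \cite{CZS}, written in terms of $\bZ=\sqrt{\bA}^{\,-1}\sqrt{\bB}$.

Define
\begin{equation*}
\bQ(\bS,\bT;\bY)=\bS^\hh\bY+\bY^\hh\bS-\bY^\hh\bT\bT^\hh\bY.
\end{equation*}
With auxiliary variables $\bY_n\in\mathbb C^{d\times\ell}$, set
\begin{align*}
\bQ_n^+&=\bQ(\sqrt{\bA_n},\sqrt{\bB_n};\bY_n),&& n\le N_0,\\
\bQ_n^-&=\bQ(\sqrt{\bB_n},\sqrt{\bA_n};\bY_n),&& n>N_0.
\end{align*}
The transformed problem is to maximize
\begin{equation}
\label{eq:Fmatrix}
F(\bx,\{\bY_n\})=\sum_{n\le N_0}f_n^+(\bQ_n^+)+\sum_{n>N_0}f_n^-\big((\bQ_n^-)^{-1}\big)
\end{equation}
subject to $\bQ_n^-\succ\bm0$ for all $n>N_0$. We put $F=-\infty$ where this constraint fails. A point $\bx$ is now \emph{regular} if $\bA_n(\bx)\succ\bm0$ for all $n>N_0$.

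The condition $bc\le a$ of Lemma \ref{lem:range} was useful because it is cross-multiplied. Its matrix counterpart is the following inverse-free form of the completed square in \cite{SYZP}.

\begin{lemma}
\label{lem:matrix}
If $\bS\bU=\bT\bV$, then for every $\bY$,
\begin{equation*}
\bU^\hh\bQ(\bS,\bT;\bY)\bU\preceq\bV^\hh\bV,
\end{equation*}
with equality when $\bT^\hh\bY\bU=\bV$.
\end{lemma}
\begin{IEEEproof}
Let $\bW=\bT^\hh\bY\bU$. Then $\bU^\hh\bS^\hh\bY\bU=\bV^\hh\bW$, so the right side minus the left side is $(\bV-\bW)^\hh(\bV-\bW)$.
\end{IEEEproof}

\begin{theorem}[Matrix Unified Quadratic Transform]
\label{thm:matrix}
Both parts of Theorem \ref{thm:UQT} hold for the matrix problem and \eqref{eq:Fmatrix}. At a regular point the supremum is attained at
\begin{equation}
\label{eq:Y}
\bY_n=
\begin{cases}
\bB_n^{-1}\sqrt{\bA_n}, & n\le N_0,\\
\bA_n^{-1}\sqrt{\bB_n}, & n>N_0.
\end{cases}
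\end{equation}
Consequently, fixing the $\bY_n$ at their values \eqref{eq:Y} for a regular $\hat\bx$ turns $F$ into a surrogate function of $f_o$.
\end{theorem}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

The proof in \cite{CZS} completes a second square around $\bA_n^{-1}\sqrt{\bB_n}$, and so needs $\bA_n$ to be invertible. The singular denominators treated in \cite{Schur} do not remove this restriction. They require a range condition, which for the flipped ratio would say that the range of $\bA_n$ contains that of $\sqrt{\bB_n}$, namely all of $\mathbb C^d$.

\begin{remark}
\label{rem:monotone}
Monotonicity is stated in \cite{CZS} for the strict order $\prec$, but is applied there, as here, for $\preceq$. The first form implies the second for a pair $\bM'\preceq\bM$ whenever $f(\bM+\epsilon\bI)\to f(\bM)$ as $\epsilon\downarrow0$, because $\bM'\prec\bM+\epsilon\bI$. This limit always holds for $f_n^-$, by \eqref{eq:continuity} below. It holds for $f_n^+$ if $f_n^+$ is continuous, or, by concavity, if $\bM\succ\bm0$. In the remaining case the strict form alone is too weak for the theorem. Indeed, let $f^+(\bM)=\operatorname{tr}\bM$ for $\bM\succ\bm0$ and $f^+(\bM)=-\operatorname{tr}\bM$ for singular $\bM\succeq\bm0$. This function is concave and increasing for $\prec$. Yet $\sqrt{\bA}=\operatorname{diag}(1,0)$, $\bB=\bI$, and $\bY=\bm0$ give $F=0>-1=f_o$.
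\end{remark}

\section{Conclusion}
\label{sec:conclusion}

The unified quadratic transform can be proved without solving for its auxiliary variables. A single discriminant shows that they parametrize the slack of each ratio, whether that ratio is maximized or minimized. The equivalence theorem, its exact behavior at vanishing numerators, and the MM property all follow from this description. For matrix ratios, one cross-multiplied inequality plays the same role.

\appendix[Proof of Theorem \ref{thm:matrix}]

It suffices to prove part (a), with attainment at \eqref{eq:Y}. Part (b) and the surrogate property then follow as in the scalar case. Each term of $F$ has its own auxiliary variable, so we fix $\bx$ and $n$ and drop both from the notation.

Apply Lemma \ref{lem:matrix} to the equation $\sqrt{\bA}\,\bI=\sqrt{\bB}\bZ$, read from left to right for a max-FP term and from right to left for a min-FP term. This gives, respectively,
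\begin{equation}
\label{eq:two}
\bQ^+\preceq\bZ^\hh\bZ\qquad\text{and}\qquad\bZ^\hh\bQ^-\bZ\preceq\bI.
\end{equation}
The equality conditions are $\sqrt{\bB}^{\hh}\bY=\bZ$ and $\sqrt{\bA}^{\hh}\bY\bZ=\bI$, and the choices \eqref{eq:Y} satisfy them. Since $f^+$ is nondecreasing, this settles the max-FP terms.

For a min-FP term with $\bQ^-\succ\bm0$, \eqref{eq:two} says that $\bC=(\bQ^-)^{1/2}\bZ$ has spectral norm at most one, where the root is Hermitian. So does $\bC^\hh$, which means that $\bZ\bZ^\hh\preceq(\bQ^-)^{-1}$. Hence
\begin{equation}
\label{eq:minbound}
f^-\big((\bQ^-)^{-1}\big)\le f^-(\bZ\bZ^\hh).
\end{equation}
If $\bA\succ\bm0$, then $\bZ$ is invertible, and equality in \eqref{eq:two} gives $\bQ^-=(\bZ\bZ^\hh)^{-1}\succ\bm0$. So \eqref{eq:minbound} is attained at \eqref{eq:Y}, and its right side equals $f^-(\bZ^\hh\bZ)$ by \eqref{eq:cyclic}. This completes the proof in the setting covered by \cite{CZS}.

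\emph{Singular numerators:} It remains to treat a min-FP term with singular $\bZ$. For $\bM\succeq\bm0$ and $0<\epsilon<1$, monotonicity and concavity give
\begin{multline}
\label{eq:continuity}
f^-(\bM)\ge f^-(\bM+\epsilon\bI)\\
\ge(1-\epsilon)f^-(\bM)+\epsilon f^-(\bM+\bI),
\end{multline}
so $f^-(\bM+\epsilon\bI)\to f^-(\bM)$ as $\epsilon\downarrow0$. Replacing each singular value $\sigma$ of $\bZ$ by $\sqrt{\sigma^2+\epsilon}$ makes $\bZ$ invertible and adds $\epsilon\bI$ to both $\bZ\bZ^\hh$ and $\bZ^\hh\bZ$. Letting $\epsilon\downarrow0$ therefore extends \eqref{eq:cyclic} to singular $\bZ$.

Finally, put $\bK=(\bZ\bZ^\hh+\epsilon\bI)^{-1}$ and choose $\bY$ with $\sqrt{\bB}^{\hh}\bY=\bK$. Then
\begin{equation*}
\bQ^-=2\bK-\bK\bZ\bZ^\hh\bK=\bK+\epsilon\bK^2\succ\bm0.
\end{equation*}
Diagonalizing $\bK$ shows that $(\bQ^-)^{-1}\preceq\bK^{-1}$, and so
\begin{equation*}
f^-\big((\bQ^-)^{-1}\big)\ge f^-(\bZ\bZ^\hh+\epsilon\bI)\to f^-(\bZ\bZ^\hh).
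\end{equation*}
Together with \eqref{eq:minbound} and the extended cyclic property, this shows that the supremum over $\bY$ is $f^-(\bZ^\hh\bZ)$. \hfill\IEEEQED

\end{document}
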